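\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\lx}{\lessapprox}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bF}{{\bf F}}
\newcommand{\ff}{{\bf f}}
\begin{document}

\title{What a Single Probe Can Measure:\\ Intermittency Exponents of Turbulent Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how the intermittency exponents $\hat\mu_q$ of a hot-wire signal are related to the exponents $\mu_q$ of the true energy dissipation. It treats smooth, statistically stationary and homogeneous solutions of the forced Navier-Stokes equations, under mild single-point moment bounds, at orders $q\ge1$. No cascade model is used, the flow is not assumed frozen, and the turbulence intensity need not be small. The possible pairs of exponents are exactly the convex functions with $0\le\mu_q\le\hat\mu_q\le q-1$ and $\min(\mu_q,1)=\min(\hat\mu_q,1)$. A single probe therefore gives the true exponents until they reach one, and need not do so afterwards. For the She-Leveque exponents the dividing order is $q\approx3.88$. The true dissipation is averaged here over a cube and over the time the probe takes to cross it. A further estimate gives a measurable condition under which this time average can be omitted.
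\end{abstract}

Most laboratory and atmospheric data on the intermittency of dissipation come from one probe recording one velocity component. Three substitutions are made in interpreting the record. One derivative stands for the whole strain tensor, a line stands for a volume, and time stands for distance. The exponents reviewed in Nelkin's Resource Letter \cite{letter}, including the value $\mu\approx0.25$ \cite{sk}, rest on these substitutions. This paper finds the exact range in which they are guaranteed to leave the exponents unchanged.

\section*{THE NAVIER-STOKES EQUATIONS AND THE PROBE}

Work in the frame of the mean flow, and choose units in which the external length, the density and the speed of the probe are one. The viscosity $\nu$ is then an inverse Reynolds number, and
\begin{equation}
\partial_t\bv+(\bv\cdot\nabla)\bv=-\nabla p+\nu\nabla^2\bv+\ff,\qquad \nabla\cdot\bv=0 .
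\label{ns}
\end{equation}
I assume that $(\bv,p,\ff)$ is a smooth random field on $\mathbb R^3\times\mathbb R$ whose law is invariant under translations of space and time. Such a field will be called stationary. At each fixed $\nu$, the fields and their derivatives are assumed to have finite moments of all orders. Write $\|Y\|_s=\la|Y|^s\ra^{1/s}$. The strain tensor is $S_{ij}=(\partial_iv_j+\partial_jv_i)/2$, and the dissipation is $\ep=2\nu|S|^2$, with $\la\ep\ra>0$.

The probe follows the path $\bx=\be t$ and records $u(t)=\be\cdot\bv(\be t,t)$. The unit vector $\be$ is uniformly distributed and independent of the flow, and the brackets include an average over it. In an isotropic flow this average has no effect, and $\be$ can be held fixed. The measured quantities are
\begin{equation}
\hat\ep(t)=15\nu\,(du/dt)^2,\qquad \hat\ep_r=\frac1r\int_0^r\hat\ep(t)\,dt .
\end{equation}
Let $A_rg$ be the average of a field $g$ over the space-time cube $[0,r]^4$. The true local dissipation is $\ep_r=A_r\ep$. The instantaneous average over $[0,r]^3$, which is the kind used by Kolmogorov \cite{k62}, will be written $\ep_r^0$.

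Consider a family of such flows with $\nu\to0$. The notation $X\lx Y$ means that for every $\gamma>0$ we have $X\le\nu^{-\gamma}Y$ once $\nu$ is small enough, uniformly in $r$. Constants and logarithms of the Reynolds number are thus ignored. The letter $C$ denotes constants independent of $\nu$ and $r$. The quantitative assumptions are that, for every $1\le s<\infty$ and some constants $K_s$,
\begin{equation}
\|\bv\|_s\lx1,\qquad \nu\|\ff\|_s^2\lx\la\ep\ra,\qquad \|\ep\|_s\lx\nu^{-K_s}\la\ep\ra .
\label{hyp}
\end{equation}
The first allows the velocity fluctuations to be larger than the probe speed. The second holds for a uniformly bounded force if the mean-square strain stays away from zero. The third says that flatness factors grow no faster than powers of the Reynolds number. It is not assumed that $\la\ep\ra$ is independent of $\nu$.

\section*{INTERMITTENCY EXPONENTS}

I say that a local average $Y_r$ has exponent $\mu$ at order $q$ if, for some $\beta>0$,
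\begin{equation}
\begin{aligned}
\la Y_r^q\ra&\lx\la\ep\ra^q r^{-\mu}&&\text{for }0<r\le1,\\
\la Y_r^q\ra&\gtrapprox\la\ep\ra^q r^{-\mu}&&\text{for }\nu^\beta\le r\le1 .
\end{aligned}
\label{def}
\end{equation}
The moment may level off below the inertial range, at a scale that depends on $q$. The exponents of $\ep_r$ and $\hat\ep_r$, when they exist, are denoted by $\mu_q$ and $\hat\mu_q$.

The usual rule is that a linear cut lowers every generalized dimension by two, which amounts to $\hat\mu_q=\mu_q$. It is discussed by Meneveau and Sreenivasan \cite{ms}. Its recognized limitation, which goes back to Mandelbrot \cite{mandelbrot}, is that moments along the cut diverge when $\mu_q>q-1$. The effect of the surrogate on measured exponents has been examined by Cleve {\it et al} \cite{cleve}. Line and volume averages have been compared in simulations by Iyer {\it et al} \cite{iyer}, and Buaria and Sreenivasan \cite{buaria} obtain $0.23\pm0.02$ at second order from volume averages. Exact relations between the surrogate and the strain invariants are known at a single point, from Siggia \cite{siggia} and from recent work at all orders \cite{yang,wu}, but they do not concern local averages. Corrections to Taylor's hypothesis for spectra were estimated by Lumley \cite{lumley}. The rigorous time-regularity results of Isett \cite{isett} and of Colombo and De Rosa \cite{colombo} bound velocity increments rather than squared gradients.

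There is also a mathematical literature on sections and projections of a fixed measure. See Mattila \cite{mattila} for dimensions, and Falconer and O'Neil \cite{falconer} for multifractal moments. The closest result is due to D\c{a}browski, Orponen and Villa \cite{dov}. For a compactly supported measure in $\mathbb R^3$ giving mass at most $Cr^D$ to balls of radius $r$, with $D>2$, they show that the integrals along lines have a finite moment of order $q$ when $(3-D)(q-1)<1$, and that this range is sharp. This is the single-exponent form of the threshold found below, for lines of fixed length. As far as I know, the comparison with the signal of a probe in an evolving flow and the description of all pairs of exponents are new.

Put $m_q=\min(1,q-1)$.

\medskip\noindent{\bf Theorem 1.} {\it Assume (\ref{hyp}). Let $q>1$ and $0\le\mu<m_q$. Then $\ep_r$ has exponent $\mu$ at order $q$ if and only if $\hat\ep_r$ does, and the same $\beta$ serves for both.}

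\medskip
Since the implication runs both ways, the condition $\mu<m_q$ can be checked on the measured signal. The scaling of the true dissipation is then a conclusion.

\medskip\noindent{\bf Theorem 2.} {\it Two real functions $\mu_q$ and $\hat\mu_q$ on $1\le q<\infty$ are the exponents of $\ep_r$ and $\hat\ep_r$ for some family satisfying (\ref{hyp}) if and only if both are convex and}
\begin{equation}
0\le\mu_q\le\hat\mu_q\le q-1,\qquad \min(\mu_q,1)=\min(\hat\mu_q,1).
\label{pairs}
\end{equation}
{\it Every such pair is realized by time-independent isotropic flows.}

\medskip
Both theorems also apply to an instantaneous cut, where $\ep_r^0$ is compared with the average of $15\nu(\be\cdot S\be)^2$ along a segment. In that case neither (\ref{ns}) nor (\ref{hyp}) is needed, apart from incompressibility. The last result connects the two kinds of volume average.

\medskip\noindent{\bf Theorem 3.} {\it Assume (\ref{hyp}), and also $\nu\|\nabla\ff\|_s\lx\la\ep\ra$ for every $s$. For $q\ge1$ and $\nu\le r\le1$,}
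\begin{equation}
\|\ep_r\|_q\le\|\ep_r^0\|_q\lx\|\ep_r\|_q+r\,\nu^{-1/2}\la\ep^{3q/2}\ra^{1/q}.
\label{inst}
\end{equation}

\section*{AVERAGES ALONG A LINE}

This section is kinematic. Its first step is a version, for stationary random fields, of the smoothing property of the X-ray transform \cite{strichartz} and of velocity averages in kinetic theory \cite{dlm}. The interpolation argument is taken from those subjects.

\medskip\noindent{\bf Lemma 1.} {\it Let $g$ be a stationary scalar field independent of $\be$, with $\|g\|_q<\infty$ for some $1\le q<\infty$. Let $X_rg=r^{-1}\int_0^rg(\be t,t)\,dt$. Then}
\begin{equation}
\|X_rg\|_q\le6\sum_{j\ge0}2^{-jm_q/q}\,\|A_{2^{-j}r}\,g\|_q .
\label{line}
\end{equation}

\noindent{\it Proof.} Identify a stationary field with its value at the origin, so that translations act as isometries on random variables in $L^q$. Let $M_\rho$ be the average of the sixteen translations by the vectors of $\{0,\rho\}^4$. Then $A_{2\rho}=M_\rho A_\rho$. Since $A_\rho g\to g$ in $L^q$ as $\rho\to0$,
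\begin{equation}
g=A_rg+\sum_{j\ge1}(1-M_{\rho_j})A_{\rho_j}g,\qquad \rho_j=2^{-j}r .
\label{tele}
\end{equation}
The operator $X_r$ is a contraction in every $L^q$. Thus $X_r(1-M_\rho)$ has norm at most $2$ in $L^1$ and in $L^\infty$.

For $L^2$ use the spectral representation, with wave vector and frequency $\xi=(\bk,\omega)$. The multiplier of $1-M_\rho$ has modulus at most $\min(2,2\rho|\xi|)$, so its squared modulus is at most $4\rho|\xi|$. The multiplier of $X_r$ has squared modulus $(\sin y/y)^2$, where $y=r(\omega+\bk\cdot\be)/2$.

If $|\omega|\le2|\bk|$, recall that $\bk\cdot\be$ is uniform on $[-|\bk|,|\bk|]$. The average of $(\sin y/y)^2$ over $\be$ is then at most $\pi/(r|\bk|)$. If $|\omega|>2|\bk|$, then $(\sin y/y)^2\le1/|y|\le4/(r|\omega|)$. In both cases the average is at most $8/(r|\xi|)$. The $L^2$ norm of $X_r(1-M_\rho)$ is therefore at most $(32\rho/r)^{1/2}$.

By the Riesz-Thorin theorem, the $L^q$ norm is at most $6(\rho/r)^{m_q/q}$. Applying $X_r$ to (\ref{tele}) proves the lemma. $\square$

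\medskip
Now define, at every space-time point $z$,
\[
\sigma(z,\be)=15\nu\,(\be\cdot S\be+\be\cdot\partial_t\bv)^2,\qquad \chi=5\nu|\partial_t\bv|^2 .
\]
The signal $\hat\ep$ is $\sigma$ evaluated on the path of the probe. Because $S$ is traceless, $(\be\cdot S\be)^2$ is at most $\frac23|S|^2$, and its average over $\be$ is $\frac2{15}|S|^2$. The cross term in $\sigma$ is odd in $\be$. Hence
\begin{equation}
\la\sigma\ra_{\be}=\ep+\chi,\qquad \sigma\le(\sqrt{5\ep}+\sqrt{3\chi})^2\le8(\ep+\chi).
\label{sigma}
\end{equation}
The second relation and Lemma 1 bound $\hat\ep_r$ from above.

For a lower bound, start the probe at $z$ instead of the origin. This does not change the law of $\hat\ep_r$. Average $z$ over the box $[-r,2r]^3\times[-r,r]$, of volume $54r^4$. For each $0\le t\le r$, the translate of this box by $(\be t,t)$ contains $[0,r]^4$. The resulting average is therefore at least $A_r\sigma(\cdot,\be)/54$. Next average over $\be$ and use (\ref{sigma}). Neither averaging increases the $L^q$ norm, so
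\begin{equation}
\tfrac1{54}\|A_r(\ep+\chi)\|_q\le\|\hat\ep_r\|_q\le48\sum_{j\ge0}2^{-jm_q/q}\|A_{2^{-j}r}(\ep+\chi)\|_q .
\label{kin}
\end{equation}
An instantaneous cut is covered by regarding the snapshot as a field independent of time, for which $\chi=0$.

\section*{TIME DERIVATIVES AND PRESSURE}

For a real probe, $\chi$ contains the failure of Taylor's hypothesis. It includes the pressure gradient and the viscous force, and so it is not controlled by $\ep$ at the same point. Its local averages are nevertheless controlled by those of $\ep$.

\medskip\noindent{\bf Lemma 2.} {\it Under (\ref{hyp}), for $q\ge1$ and uniformly in $r>0$,}
\begin{equation}
\|A_r(|\bv|^2\ep)\|_q\lx\|\ep_r\|_q,\qquad \|A_r\chi\|_q\lx\|\ep_r\|_q .
\label{chi}
\end{equation}

\noindent{\it Proof.} For any $V,n>0$ we have $|\bv|^2\le V^2+V^{-n}|\bv|^{n+2}$, and so
\[
\|A_r(|\bv|^2\ep)\|_q\le V^2\|\ep_r\|_q+V^{-n}\|\ep\|_{2q}\|\bv\|_{2q(n+2)}^{n+2}.
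\]
Take $V=\nu^{-\gamma}$ and $n\gamma>K_{2q}+1$. For small $\nu$ the last term is at most $\la\ep\ra$, which is at most $\|\ep_r\|_q$. Since $\gamma$ is arbitrary, the first estimate follows.

For the second, write (\ref{ns}) as
\begin{equation}
\partial_t\bv-\nu\nabla^2\bv+\nabla P=\bF,\qquad \nabla\cdot\bv=0,
\label{stokes}
\end{equation}
with $P=p-|\bv|^2/2$ and $\bF=\ff-2S\bv$. Then $\nabla^2P=\nabla\cdot\bF$. I use the standard interior estimates for the Poisson and heat equations \cite{krylov}. Let $1<s<\infty$, let $B_R$ be a ball of radius $R$, and let $Z_R=B_R\times(-R^2/\nu,0)$. They state that
\begin{align*}
\|\nabla P\|_{L^s(B_R)}&\le C\big(\|\bF\|_{L^s(B_{2R})}+R^{-1}\|P\|_{L^s(B_{2R})}\big),\\
\|\partial_t\bv\|_{L^s(Z_R)}&\le C\big(\|\partial_t\bv-\nu\nabla^2\bv\|_{L^s(Z_{2R})}+\nu R^{-2}\|\bv\|_{L^s(Z_{2R})}\big),
\end{align*}
where $C$ depends only on $s$. Raise each to the power $s$, take the expectation, divide by the volume, and let $R\to\infty$. By stationarity the last terms disappear. The first estimate shows that, for any stationary fields with finite moments,
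\begin{equation}
\nabla^2P=\nabla\cdot\bF\quad\text{implies}\quad\|\nabla P\|_s\le C\|\bF\|_s .
\label{cz}
\end{equation}
The second then gives
\begin{equation}
\|\partial_t\bv\|_s\le C\|\bF\|_s
\label{maxreg}
\end{equation}
for every such solution of the linear system (\ref{stokes}).

To pass from one point to local averages, I use the randomization argument of Marcinkiewicz and Zygmund \cite{mz}. Let $h_n$ be a real orthonormal basis of $L^2([0,r]^4,r^{-4}dz)$, and let $G_n$ be independent standard Gaussian numbers. For a field $g$ put
\[
g^\sharp(z)=\sum_{n\le N}G_n\,g_n(z),\qquad g_n(z)=r^{-4}\int_{[0,r]^4}g(z+z')h_n(z')\,dz' .
\]
For fixed $G_n$, the fields $(\bv^\sharp,P^\sharp,\bF^\sharp)$ are stationary and solve (\ref{stokes}). They therefore obey (\ref{maxreg}) with $s=2q$. For a fixed flow, each component of $g^\sharp(0)$ is Gaussian. The mean of $|g^\sharp(0)|^{2q}$ over the $G_n$ is thus comparable to $(\sum_{n\le N}|g_n(0)|^2)^q$, with constants depending only on $q$. This increases to $(A_r|g|^2)^q$ as $N\to\infty$. It follows that
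\[
\big\|A_r|\partial_t\bv|^2\big\|_q\le C\big\|A_r|\bF|^2\big\|_q .
\]
Finally $\nu|\bF|^2\le2\nu|\ff|^2+4|\bv|^2\ep$. The force contributes at most $2\nu\|\ff\|_{2q}^2\lx\la\ep\ra\le\|\ep_r\|_q$, and the other term has already been estimated. $\square$

\medskip
Together, (\ref{kin}) and (\ref{chi}) give an inequality that involves no scaling assumption:
\begin{equation}
\tfrac1{54}\|\ep_r\|_q\le\|\hat\ep_r\|_q\lx\sum_{j\ge0}2^{-jm_q/q}\|\ep_{2^{-j}r}\|_q .
\label{main}
\end{equation}
If $|\bv|\le C$ and $\nu\|\ff\|_{2q}^2\le C\la\ep\ra$, the same proof gives a constant in place of the factor $\nu^{-\gamma}$.

\medskip\noindent{\it Proof of Theorem 1.} Put $\kappa=(m_q-\mu)/q>0$ and $W(r)=\la\ep\ra r^{-\mu/q}$. Suppose that $\ep_r$ has exponent $\mu$. The sum in (\ref{main}) is then $\lx W(r)\sum_j2^{-\kappa j}$. This is the upper bound in (\ref{def}) for $\hat\ep_r$, and the left side of (\ref{main}) gives the lower bound.

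Suppose instead that $\hat\ep_r$ has exponent $\mu$. The left side of (\ref{main}) gives $\|\ep_r\|_q\lx W(r)$ for all $r\le1$. Use this for the terms $j>J$ of the sum. For $j\le J$ use $\ep_{2^{-j}r}\le16^j\ep_r$, which holds because $\ep\ge0$. For $\nu^\beta\le r\le1$ we obtain, uniformly in $J$,
\[
W(r)\lx16^J\|\ep_r\|_q+2^{-\kappa J}W(r).
\]
Fix $\gamma>0$ and choose $2^J$ within a factor of two of $\nu^{-\gamma}$. For small $\nu$ the last term can be absorbed on the left, so $W(r)\lx\nu^{-4\gamma}\|\ep_r\|_q$. Since $\gamma$ is arbitrary, this is the required lower bound. $\square$

\medskip\noindent{\it Proof of necessity in Theorem 2.} Exponents can be compared by evaluating (\ref{def}) at $r=\nu^\beta$. H\"older's inequality gives convexity. The bound $\|\ep_r\|_q\ge\la\ep\ra$ gives $\mu_q\ge0$, and (\ref{main}) gives $\mu_q\le\hat\mu_q$. The unit interval contains at least $1/(2r)$ disjoint intervals of length $r$, so $\la\hat\ep_1^q\ra\ge\frac12r^{q-1}\la\hat\ep_r^q\ra$. This gives $\hat\mu_q\le q-1$, a positivity constraint of the kind introduced by Novikov \cite{novikov71}.

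If $\mu_q\ge1$, both minima in (\ref{pairs}) equal one. If $\mu_q<1$, then either $\mu_q<m_q$ and Theorem 1 applies, or $\mu_q=q-1$ and the inequalities just proved force $\hat\mu_q=\mu_q$. $\square$

\section*{FLOWS WITH PRESCRIBED EXPONENTS}

It remains to realize a given convex pair satisfying (\ref{pairs}). The dissipation will be concentrated in blobs and in thin pancakes. The blobs fix $\mu_q$. The pancakes are too rare to change $\mu_q$, but they raise $\hat\mu_q$ because the probe occasionally runs along one of them.

All slopes of both functions lie in $[0,1]$. If $\mu_q$ vanishes identically, so does $\hat\mu_q$, and I set $q_*=\infty$ and $a_*=1$. Otherwise there is a unique $q_*$ with $\mu_{q_*}=1$. The two functions agree on $[1,q_*]$ and have a common left slope $a_*>0$ at $q_*$.

\medskip\noindent{\it One species of objects.} Fix a smooth function $0\le\psi\le1$, equal to one on $[-1,1]^3$ and supported in $[-2,2]^3$. A species has a width $w\le1$, a thickness $\delta\le w$, a height $H$ and an abundance $\phi$. Its objects are copies of
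\[
H\psi(x_1/w,x_2/w,x_3/\delta),
\]
with independent uniform orientations, centered at the points of a Poisson process of density $\phi/(w^2\delta)$.

Let $Y$ be the average of their sum over a spatial cube of side $r$. Let $I_q$ be the integral, against the Poisson intensity, of the $q$th power of the contribution of one object. Define $\hat Y$ and $\hat I_q$ in the same way for a segment of length $r$. For $q\ge1$,
\begin{equation}
I_q\le\la Y^q\ra\le C(I_1^q+I_q),
\label{ros}
\end{equation}
and likewise for $\hat Y$, or for any other Poisson sum of nonnegative terms. The left side follows from superadditivity of the $q$th power. The right side is Rosenthal's inequality \cite{rosenthal} for such sums. Here $I_1=\hat I_1\le64\phi H$.

An object fills at most a fraction $C\min(1,\delta/r)$ of the cube. Hence
\begin{equation}
I_q\le C\phi H^q\min(1,\delta/r)^{q-1}.
\label{cube}
\end{equation}
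Similarly $\hat I_q\le C\phi H^q$ for all $r$. For $r\ge\delta$ put $\ell=\min(r,w)$. Let $y$ be the absolute cosine of the angle between the segment and the thin axis of the object. It is uniform on $[0,1]$. The chord through the object has length at most $7\ell\min(1,\delta/(\ell y))$. Since $m_q\le q-1$ and $m_q\le1$, Jensen's inequality gives
\[
\int_0^1\min\Big(1,\frac{\delta}{\ell y}\Big)^{q-1}dy\le\Big[\frac\delta\ell\Big(1+\ln\frac\ell\delta\Big)\Big]^{m_q}.
\]
Therefore
\begin{equation}
\hat I_q\le C\Big(1+\ln\frac1\delta\Big)\,\phi H^q\,(\delta/\ell)^{m_q}(\ell/r)^{q-1}\qquad(r\ge\delta).
\label{seg}
\end{equation}

For lower bounds take $r\le w/4$. A segment that starts in the central box of dimensions $w\times w\times\delta$ and has $y\le\delta/w$ stays where $\psi=1$. When $\delta=w$, so does a cube with a corner in that box. Thus
\begin{equation}
\hat I_q\ge\phi H^q\,\delta/w,\qquad\text{and}\qquad I_q\ge\phi H^q\ \text{ if }\delta=w .
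\label{low}
\end{equation}

\medskip\noindent{\it Choice of the species.} Fix a width $w$ and an order $q_0>1$. For a blob, let $T(q)=aq-c$ be a supporting line of $\mu_q$ at $q_0$, and put $\delta=w$. For a pancake, which is used only when $q_0>q_*$, let $T(q)=aq-c$ be a supporting line of $\hat\mu_q$ at $q_0$. Then $a_*\le a\le1$, and I put
\[
\theta=a_*/a,\qquad \delta=w^{1/\theta}.
\]
In both cases take $H=w^{-a}$ and $\phi=w^{c+1}/\delta$. I claim that, for every $q\ge1$,
\begin{equation}
\phi H^q\,\delta/w=w^{-T(q)}\le w^{-\hat\mu_q},\qquad \phi H^q\le\delta^{-\mu_q}.
\label{key}
\end{equation}
Only the last inequality for pancakes needs an argument. For them $\phi H^q=\delta^{-[1+\theta(T(q)-1)]}$. Since $T(q_*)\le\hat\mu_{q_*}=1$,
\[
1+\theta(T(q)-1)=1+\theta(T(q_*)-1)+a_*(q-q_*)\le1+a_*(q-q_*)\le\mu_q .
\]
The last step is the convexity of $\mu_q$, and this proves (\ref{key}).

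For a large integer $N$, include independently the species with $w=2^{-k}$, $0\le k\le N$, and $q_0=1+i/N$, $1\le i\le N^2$. Let $E(\bx)$ be one plus the sum of all their objects. Every thickness is at least $\delta_0=2^{-N/a_*}$. Set $\nu=\delta_0^{60}$. The number of species and the logarithm in (\ref{seg}) are then $\lx1$.

\medskip\noindent{\it Exponents of $E$.} By (\ref{key}), $I_1\le64$ for each species. Since $0\le\mu_q\le q-1$, (\ref{cube}) and (\ref{key}) give $I_q\le Cr^{-\mu_q}$.

I next check that $\hat I_q\lx r^{-\hat\mu_q}$. For $r\le\delta$ this follows from $\phi H^q\le\delta^{-\mu_q}$. For $\delta\le r\le w$ we need
\[
\phi H^q(\delta/r)^{m_q}\le r^{-\hat\mu_q}.
\]
If $q\le2$, then $m_q\ge\mu_q$, and the left side is at most $r^{-\mu_q}$. If $q\ge2$, then $m_q=1$, and (\ref{key}) gives the inequality at $r=\delta$ and at $r=w$. Both sides are power laws in $r$, so it holds in between. For $r\ge w$, (\ref{seg}) multiplies the bound at $w$ by $(w/r)^{q-1}\le(w/r)^{\hat\mu_q}$. Summing over species and using (\ref{ros}), we obtain the upper bounds $r^{-\mu_q}$ and $r^{-\hat\mu_q}$, in the sense of $\lx$, for the moments of the cube and segment averages of $E$.

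For the lower bounds fix $q$, and let $2^{-N}\le r\le1/4$. Choose a width with $w/8<r\le w/4$, and an order with $q<q_0\le q+1/N$. At $q$ the supporting line lies below its function by at most $1/N$, and $w^{1/N}\ge1/2$. For the blob, (\ref{low}) and (\ref{key}) give $I_q\ge r^{-\mu_q}/C$. They also give $\hat I_q\ge r^{-\hat\mu_q}/C$, if we use the blob when $q_0\le q_*$ and the pancake otherwise. For $r\ge1/4$ it suffices that $E\ge1$. The lower bounds therefore hold with $\beta=a_*/60$.

\medskip\noindent{\it The velocity field.} The objects are now filled with small eddies. Let $\boldsymbol\Psi$ be a smooth homogeneous isotropic Gaussian vector field independent of $E$. Let $\Sigma$ be the strain tensor of $\nabla\times\boldsymbol\Psi$, normalized by $2\la|\Sigma|^2\ra=1$. With $b=\sqrt E$ and $\eta=\nu^{3/4}$, put
\begin{equation}
\bv=\nu\,\nabla\times[\,b(\bx)\boldsymbol\Psi(\bx/\eta)\,],\qquad p=0,\qquad \ff=(\bv\cdot\nabla)\bv-\nu\nabla^2\bv .
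\label{flow}
\end{equation}
This is a time-independent isotropic solution of (\ref{ns}).

Apply (\ref{ros}) at a point to the absolute values of the derivatives of the objects. Since $\phi H^s\le\delta^{1-s}$, this gives $\|\nabla^jE\|_s\lx\delta_0^{-j-1}$. Here $\nabla^j$ stands for all derivatives of order $j$. Because $E\ge1$, the chain rule and H\"older's inequality give $\|\nabla^jb\|_s\lx\delta_0^{-6}=\nu^{-1/10}$ for $0\le j\le3$. Hence $\|\nabla^j\bv\|_s\lx\nu^{9/10}\eta^{-1-j}$ for $0\le j\le2$. In particular,
\[
\|\bv\|_s\lx\nu^{3/20},\qquad \nu\|\ff\|_s^2\lx\nu^{1/10},\qquad \|\ep\|_s\lx\nu^{-1/5}.
\]
Moreover $\sqrt\nu\,S=b(\bx)\Sigma(\bx/\eta)+R$, where $\|R\|_s\lx\eta\nu^{-1/10}\to0$.

If $R$ is omitted, the dissipation and its surrogate both have the form $EZ$, with $Z=2|\Sigma|^2$ or $Z=15(\be\cdot\Sigma\be)^2$. Given $E$ and $\be$, the factor $Z$ is nonnegative, has mean one, and has moments independent of position and of $\nu$. If a bar denotes the cube or segment average, the inequalities of Jensen and Minkowski give
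\[
\|\overline E\|_q\le\|\overline{EZ}\|_q\le\|Z\|_q\,\|\overline E\|_q .
\]
Restoring $R$ changes the square root of the middle norm by at most $C\|R\|_{2q}$. This is negligible because $\overline E\ge1$. In particular $1/2\le\la\ep\ra\lx1$ for small $\nu$, so (\ref{hyp}) holds. The exponents of $\ep_r$ and $\hat\ep_r$ are $\mu_q$ and $\hat\mu_q$, and the proof of Theorem 2 is complete. $\square$

\section*{INSTANTANEOUS AVERAGES}

The averages $\ep_r$ and $\ep_r^0$ could differ if the dissipation came in flashes shorter than the crossing time $r$. The equation for the strain limits how quickly a flash can develop.

\medskip\noindent{\it Proof of Theorem 3.} The first inequality holds because $\ep_r$ is a time average of $\ep_r^0$. For the second, differentiate (\ref{ns}), contract with $4\nu S$, and discard the negative term $-4\nu^2|\nabla S|^2$. The result is
\begin{equation}
\partial_t\ep+\nabla\cdot(\bv\ep)-\nu\nabla^2\ep\le Q,\qquad Q=4\nu|S|\big(|\nabla\bv|^2+|\nabla\nabla p|+|\nabla\ff|\big).
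\label{epseq}
\end{equation}
The source is estimated through Poisson equations, much as in Nelkin's comparison of enstrophy with dissipation \cite{nelkin99}. Apply (\ref{cz}) to
\[
\nabla^2v_i=2\partial_jS_{ij},\qquad \nabla^2\partial_ip=\partial_i(\nabla\cdot\ff-\partial_jv_k\,\partial_kv_j).
\]
The first equation gives $\|\nabla\bv\|_{3q}\le C\|S\|_{3q}$. By assumption $\|\nabla\ff\|_{3q/2}\lx\|S\|_{3q}^2$, so the second gives $\|\nabla\nabla p\|_{3q/2}\lx\|S\|_{3q}^2$. By H\"older's inequality,
\[
\|Q\|_q\lx\nu\|S\|_{3q}^3\le\nu^{-1/2}\la\ep^{3q/2}\ra^{1/q}.
\]

Choose a smooth $\varphi(\bx,t)\ge0$ with spatial support in $[-1,2]^3$, which vanishes at $t=-1$ and equals one on $[0,1]^3$ at $t=0$. Multiply (\ref{epseq}) by $\varphi(\bx/r,t/r)$, integrate over space and over $-r\le t\le0$, and integrate by parts. The region of integration consists of 27 translates of $[0,r]^4$. Hence
\[
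\|\ep_r^0\|_q\le C\Big[(1+\nu/r)\|\ep_r\|_q+\|A_r(|\bv|\ep)\|_q+r\|Q\|_q\Big].
\]
Now use $r\ge\nu$, the bound $|\bv|\le1+|\bv|^2$, and (\ref{chi}). $\square$

\medskip
To apply this, suppose that $\la\ep\ra$ is of order one and that $\la\ep^n\ra\lx\nu^{-d_n}$. Suppose that $\ep_r$ has exponent $\mu_q$, and that $\ep_r^0$ has some exponent $\mu_q^0$ down to the scale $\nu^\beta$, with $\beta\le1$. The left side of (\ref{inst}) gives $\mu_q\le\mu_q^0$. The right side, evaluated at $r=\nu^\beta$, gives $\mu_q^0\le\mu_q$ provided that
\begin{equation}
\beta\,(q+\mu_q)\ge q/2+d_{3q/2}.
\label{cond}
\end{equation}
Schumacher, Sreenivasan and Yakhot \cite{ssy} report $d_3=0.476\pm0.009$ from simulations. With this value and any $\mu_2\ge0.2$, condition (\ref{cond}) holds at $q=2$ for $\beta\ge0.68$. The Kolmogorov length corresponds to $\beta=3/4$, so a conventional inertial range is long enough.

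\section*{CLOSING REMARKS}

The intermittency exponent $\mu$ is usually defined by the decay of the autocorrelation of $\hat\ep$. Since
\[
\la\hat\ep_r^2\ra=2r^{-2}\int_0^r(r-t)\la\hat\ep(0)\hat\ep(t)\ra\,dt,
\]
a decay as $t^{-\mu}$ in the sense of (\ref{def}), with $\mu<1$, implies $\hat\mu_2=\mu$. The measured value of about $0.25$ is well inside the range of Theorem 1. Under the stated assumptions it is therefore an exponent of the full three-dimensional dissipation.

High orders behave differently. The She-Leveque model \cite{sl} has $\mu_q=2q/3-2+2(2/3)^q$, which reaches one at $q_*\approx3.88$ with slope close to $0.50$. Under refined similarity this corresponds to velocity structure functions of order about twelve. By Theorem 2, a signal with exactly these exponents can come from a dissipation field whose exponents are linear beyond $q_*$. Conversely, a dissipation field with exactly these exponents can produce a signal with $\hat\mu_q/q\to1$, which is the behavior proposed by Novikov \cite{novikov94}. Nelkin \cite{nelkin95} argued that experiment cannot decide between these two proposals. Theorem 2 adds an obstacle that remains with unlimited data at any Reynolds number: a probe record of Novikov's type does not by itself exclude a She-Leveque dissipation field.

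The results have three limitations. They assume smooth stationary solutions, and they compare exponents without computing them. They do not cover orders below one, which describe the quiet regions of the flow. Finally, the flows (\ref{flow}) are sustained by forces that act on small scales. They show that (\ref{pairs}) cannot be improved under (\ref{hyp}), or for instantaneous cuts of general isotropic fields. Turbulence driven only at large scales might still have $\hat\mu_q=\mu_q$ beyond $q_*$, but a proof would require further information about the shapes of its most intense structures.

\end{document}
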